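# Regularity and Stability Analysis for One-Dimensional Systems of Coupled Hyperbolic and Parabolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite networks of systems of the form
$$M(x)y_t+L(D)y+Q(D)^*k(x)Q(D)y=0,\qquad D=-i\partial_x,$$
where $L$ and $Q$ are matrix polynomials of arbitrary, mixed orders, $L$ is accretive, $M>0$ is Lipschitz, and $k>0$ is measurable. Any well-posed boundary and transmission conditions, and any bounded perturbation, are allowed. We prove that at high frequencies, in every right half-plane, the generator reduces to a direct sum of matrices of bounded size. The spectrum determines the growth bound and, for bounded semigroups, the optimal decay rate. Together with one index read from the symbol, it also determines whether the semigroup is differentiable, of a given Gevrey class, or analytic. The Lipschitz condition cannot be replaced by any weaker modulus of continuity.

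## 1 Introduction

Let $I$ be a compact interval and $D=-i\partial_x$. For $y(x,t)\in\mathbb C^n$, consider
$$M(x)y_t+L(D)y+Q(D)^*k(x)Q(D)y=0,\qquad x\in I,\tag{1.1}$$
under the following assumptions.

**(H1)** $L$ and $Q$ are matrix polynomials, and $L(\xi)+L(\xi)^*\ge0$ for $\xi\in\mathbb R$. The matrix $Q$ may be rectangular or zero.

**(H2)** The matrices $M(x)$ and $k(x)$ are Hermitian, bounded and uniformly positive definite. $M$ is Lipschitz and $k$ is measurable.

No ellipticity is assumed, and characteristic speeds may cross or be identically zero.

Extend $M$ continuously to $\mathbb R$ by constants, and put $k=1$ outside $I$. Set
$$\mathcal L=L(D)+Q(D)^*kQ(D),\qquad \mathcal D_I=\{y\in L^2(\mathbb R;\mathbb C^n)\mid Q(D)y,\ \mathcal Ly\in L^2(\mathbb R),\ y=0\text{ outside }I\}.$$
Thus $\mathcal D_I$ consists of the states with vanishing Cauchy data at both ends.

We couple finitely many such elements, indexed by $e$, with their own sizes and coefficients. We also allow the generator $\mathcal B$ of an analytic semigroup on a Hilbert space $Z$, for example a system of ordinary differential equations. Define
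$$\mathcal X=\bigoplus_eL^2(I_e;\mathbb C^{n_e})\oplus Z,\qquad \mathcal A_{\min}=\bigoplus_e(-M_e^{-1}\mathcal L_e)\oplus\mathcal B,\qquad \mathcal D(\mathcal A_{\min})=\bigoplus_e\mathcal D_{I_e}\oplus\mathcal D(\mathcal B).$$

**Definition 1.1.** Let $\mathcal A$ generate a $C_0$-semigroup on a closed subspace $\mathcal H\subseteq\mathcal X$ of finite codimension. We call $\mathcal A$ a *one-dimensional system* if there are a bounded operator $\mathcal K$ on $\mathcal X$ and a subspace $\mathcal D_0$ of finite codimension in $\mathcal D(\mathcal A_{\min})$ such that
$$\mathcal D_0\subseteq\mathcal D(\mathcal A),\qquad \mathcal A=\mathcal A_{\min}+\mathcal K\quad\text{on }\mathcal D_0.\tag{1.2}$$

Condition (1.2) says that $\mathcal A$ realizes (1.1), up to a bounded term, with finitely many boundary and transmission conditions. These may be dynamic or nonlocal, and need not be dissipative.

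For example, the thermoelastic beam
$$\varrho u_{tt}+(Eu_{xx}+\gamma\theta)_{xx}=0,\qquad c\theta_t-\gamma u_{xxt}=(k\theta_x)_x$$
has the form (1.1) with $y=(Eu_{xx}+\gamma\theta,u_t,\theta)^T$, $Q=(0,0,\xi)$, and
$$M=\begin{pmatrix}1/E&0&-\gamma/E\\0&\varrho&0\\-\gamma/E&0&c+\gamma^2/E\end{pmatrix},\qquad L=\begin{pmatrix}0&\xi^2&0\\-\xi^2&0&0\\0&0&0\end{pmatrix}.$$
Here $E,\varrho,c,\gamma$ may be piecewise Lipschitz, and $\gamma$ may vanish anywhere. The class also contains strings, Timoshenko and Bresse beams, Fourier and Cattaneo conduction, Kelvin–Voigt segments, boundary delays, and networks of all these. Arbitrary bounded viscous damping and coupling can be put in $\mathcal K$.

**Definition 1.2.** A semigroup $e^{\mathcal At}$ is

(i) *eventually differentiable* if $\mathcal Ae^{\mathcal At}$ is bounded for some $t>0$, and *differentiable* if this holds for all $t>0$;

(ii) of *Gevrey class* $\delta>1$ if, for each $\theta>0$, $\|\mathcal A^le^{\mathcal At}\|\le C\theta^l(l!)^\delta$ for all $l\ge0$, locally uniformly in $t>0$;

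(iii) *analytic* if it extends holomorphically to a sector around $(0,\infty)$ and is bounded there near $0$;

(iv) *polynomially stable of order* $p>0$ if $\|e^{\mathcal At}\mathcal A^{-1}\|=O(t^{-p})$ as $t\to\infty$.

Russell [19] called for a general theory of elastic systems damped through a second, dissipative equation. Hao and Liu [8] and Hao, Liu and Yong [9] carried this out for the commuting model
$$u_{tt}=-Au+\gamma A^\alpha w,\qquad w_t=-\gamma A^\alpha u_t-kA^\beta w.\tag{1.3}$$
The paper [9] ends by asking for a setting in which the differential operators may carry different boundary conditions.

The method of [9] has two independent parts. Eigenvalue asymptotics show which exponents cannot be exceeded, and resolvent estimates, designed case by case, show that they are attained. Combined with the resolvent criteria of [2, 15], this remains the standard procedure; see [16] for a recent instance. The second part cannot be omitted in general. The spectrum may fail to determine even the growth bound, as shown by Zabczyk [22] and, for a perturbed wave equation in two dimensions, by Renardy [18].

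The closest positive results are the following.

- Neves, Ribeiro and Lopes [13] and Lichtner [12] proved spectrum-determined growth and spectral mapping theorems for first order hyperbolic systems on an interval.
- Renardy [17] proved spectrum-determined growth for bounded perturbations of normal operators whose large eigenvalues have bounded local density.
- Xu and Yung [21] and Zwart [24] gave criteria for a Riesz basis of spectral subspaces, assuming that the eigenvalues form finitely many separated sequences. See [10] for first order port-Hamiltonian systems and [23] for a heat–wave model.
- Davies and Simon [5] proved that the resolvent of a dissipative $n\times n$ matrix at a point of $i\mathbb R$ is at most $\cot(\pi/4n)$ times the inverse distance to the spectrum. This applies to (1.3), which decomposes into $3\times3$ matrices.

This leaves the question whether eigenvalues suffice for general mixed-order systems with unbounded dissipation. We show that in one space dimension they do.

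Write $R(z)=(z-\mathcal A)^{-1}$ and $d(z)=\operatorname{dist}(z,\sigma(\mathcal A))$. For each element let $\Lambda$ be the matrix polynomial with
$$\Lambda(\xi)=L(\xi)+Q(\xi)^*Q(\xi),\qquad\xi\in\mathbb R.$$
By Lemma 3.1, every unbounded eigenvalue branch of $M(x)^{-1}\Lambda(\xi)$ is asymptotic to $c\xi^q$, with $c\ne0$ and $q$ a positive integer. Let $m$ be the least $q$ for which $c\in i\mathbb R$ at some point of some element, and let $m=\infty$ if there is none. Put
$$\nu=1-\frac1m.$$
Thus $m=1$ for a string, $m=2$ for an Euler–Bernoulli beam, and $m=\infty$ for a heat conductor or a Kelvin–Voigt rod.

**Theorem 1.3.** *Let $\mathcal A$ be a one-dimensional system.*

(i) *For every $a\in\mathbb R$, $\mathcal A$ is similar to a finite or countable orthogonal sum $\mathcal A_0\oplus\mathcal A_1\oplus\cdots$ with the following properties. The $\mathcal A_j$, $j\ge1$, are matrices of bounded size with disjoint spectra, and $\|\mathcal A_j-z\|\le C$ for $z\in\sigma(\mathcal A_j)$. For some $\lambda_a$, the resolvent of $\mathcal A_0$ exists and is bounded on*
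$$\Sigma_a=\{z\mid \operatorname{Re}z\ge a,\ |\operatorname{Im}z|\ge\lambda_a\}.$$

(ii) *For $t>0$, $\sigma(e^{\mathcal At})\setminus\{0\}=\overline{e^{t\sigma(\mathcal A)}}\setminus\{0\}$. In particular, the growth bound equals $\sup\operatorname{Re}\sigma(\mathcal A)$.*

(iii) *If the semigroup is bounded, then for real $\lambda$ with $|\lambda|$ large and $i\lambda\notin\sigma(\mathcal A)$,*
$$\frac1{d(i\lambda)}\le\|R(i\lambda)\|\le C\Big(\frac1{d(i\lambda)}+\frac1{|\lambda|^{\nu}}\Big).\tag{1.4}$$

(iv) *Suppose that the semigroup is bounded, and that $\sigma(\mathcal A)$ is nonempty and disjoint from $i\mathbb R$. Then for every $\theta\in(0,1)$ and all $t\ge0$,*
$$\Phi(t)\le\|e^{\mathcal At}\mathcal A^{-1}\|\le C_\theta\Phi(\theta t),\qquad \Phi(t)=\sup_{z\in\sigma(\mathcal A)}\frac{e^{t\operatorname{Re}z}}{|z|}.\tag{1.5}$$

*Moreover, the Lipschitz condition is sharp. Let $\varpi$ be a modulus of continuity with $\varpi(h)/h\to\infty$ as $h\to0$. If $M$ is only required to have modulus $\varpi$, there is a system with $\sigma(\mathcal A)\subseteq-1+i\mathbb R$ and $\|e^{\mathcal At}\|\ge1$ for all $t$.*

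For a positive function $\phi$, define
$$\kappa(\phi)=\liminf_{z\in\sigma(\mathcal A),\ |\operatorname{Im}z|\to\infty}\frac{-\operatorname{Re}z}{\phi(|\operatorname{Im}z|)},$$
with $\kappa(\phi)=\infty$ if $\operatorname{Im}\sigma(\mathcal A)$ is bounded.

**Theorem 1.4.** *The semigroup of a one-dimensional system is*

(i) *eventually differentiable if and only if $\kappa(\log\lambda)>0$;*

(ii) *differentiable if and only if $m\ge2$ and $\kappa(\log\lambda)=\infty$;*

(iii) *of Gevrey class $\delta>1$ if and only if $m\ge2$ and $\kappa(\lambda^{1/\delta})=\infty$;*

(iv) *analytic if and only if $m=\infty$ and $\kappa(\lambda)>0$.*

Three features of these results deserve mention.

- No separation of eigenvalues, completeness of eigenfunctions, or compactness of the resolvent is assumed.
- If $A,A^\alpha,A^\beta$ in (1.3) are replaced by $D^{2p},D^q,D^{2r}$, then $y=(D^pu,u_t,w)^T$ solves a system (1.1). The theorems apply for all orders $p,q,r$ and all well-posed boundary conditions.
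- Estimate (1.5) covers every decay rate, polynomial or not, with no logarithmic loss.

The criteria are collected below. The last row concerns bounded semigroups.

| Property | Necessary and sufficient condition |
|---|---|
| analytic | $m=\infty$, $\kappa(\lambda)>0$ |
| Gevrey class $\delta$ | $m\ge2$, $\kappa(\lambda^{1/\delta})=\infty$ |
| differentiable | $m\ge2$, $\kappa(\log\lambda)=\infty$ |
| eventually differentiable | $\kappa(\log\lambda)>0$ |
| exponentially stable | $\sup\operatorname{Re}\sigma(\mathcal A)<0$ |
| polynomially stable of order $p$ | $\inf_{z\in\sigma(\mathcal A)}\lvert\operatorname{Re}z\rvert\,\lvert z\rvert^{1/p}>0$ |

Section 2 derives the main results from a bound on the number of approximate eigenfunctions. That bound is the main new ingredient, and it is proved in Section 3. Section 4 shows that the conditions on $m$ and $M$ are needed.

## 2 Proof of the Main Results

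Fix $K\ge1$ and $\omega\ge0$ with $\|e^{\mathcal At}\|\le Ke^{\omega t}$. We use the following standard facts; see [14, 15] and [9, Lemma 2.1].

**Lemma 2.1.** *Let $\mathcal A$ generate a $C_0$-semigroup on a Hilbert space.*

(i) *(Gearhart–Prüss) For $t>0$, $e^{tz}\notin\sigma(e^{\mathcal At})$ if and only if the operators $R(z+2\pi ij/t)$, $j\in\mathbb Z$, exist and are uniformly bounded. In particular, a bounded resolvent on $\operatorname{Re}z\ge0$ implies exponential stability.*

(ii) *A bounded semigroup with $\|R(i\lambda)\|=O(1/|\lambda|)$ as $|\lambda|\to\infty$ is analytic. For an analytic semigroup, $\|R(z)\|\le C/|z|$ in a right half-plane.*

(iii) *If $l\ge-1$ and $\mathcal A^le^{\mathcal At}$ is bounded, with $\mathcal A$ invertible when $l=-1$, then $|z|^le^{t\operatorname{Re}z}\le\|\mathcal A^le^{\mathcal At}\|$ for $z\in\sigma(\mathcal A)$.*

(iv) *Each regularity property in Theorem 1.4 implies the corresponding condition on $\kappa$.*

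For $\lambda\in\mathbb R$ and $\rho>0$, let $N(\lambda,\rho)$ be the supremum of the dimensions of the subspaces of $\mathcal D(\mathcal A)$ on which
$$\|(i\lambda-\mathcal A)y\|\le\rho\|y\|.$$
The next three theorems are proved in Sections 3 and 4.

**Theorem 2.2.** *For a one-dimensional system there are $c_0,C,\lambda_0>0$ such that*
$$N(\lambda,\rho)\le C(1+\rho|\lambda|^{-\nu}),\qquad|\lambda|\ge\lambda_0,\quad0<\rho\le c_0|\lambda|.\tag{2.1}$$

**Theorem 2.3.** *Let $\mathcal A$ be any generator on a Hilbert space with $\|e^{\mathcal At}\|\le Ke^{\omega t}$. Let $\rho>0$, $\rho\ge2\omega$, and $N=N(\lambda,9\rho)<\infty$. Then the disc $|z-i\lambda|\le\rho$ contains at most $CN$ points of $\sigma(\mathcal A)$. At its other points,*
$$\|R(z)\|\le\frac C\rho\Big(2+\frac{\rho}{d(z)}\Big)^{CN}.\tag{2.2}$$
*The constant $C$ depends only on $K$.*

**Theorem 2.4.** *If $m<\infty$, the semigroup of a one-dimensional system is not analytic. If $m=1$, it is not norm continuous on $(0,\infty)$, and hence not differentiable.*

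*Proof of Theorem 1.3.* The sharpness assertion is proved in Section 4.

(i) Apply Theorems 2.2 and 2.3 with $\rho=2\omega+|a|+3$. For large $|\lambda|$, the disc $|z-i\lambda|\le\rho$ contains at most a fixed number $N_1$ of spectral points. Put $\varepsilon=1/(4N_1+4)$ and take $\lambda_a$ large. Let $\Omega_j$, $j\ge1$, be the components of $\{z\mid d(z)<\varepsilon\}$ that meet $\Sigma_a$.

Each $\Omega_j$ is a union of at most $N_1$ discs of radius $\varepsilon$. Otherwise $N_1+1$ spectral points would lie within distance $1$ of a point of $\Omega_j\cap\Sigma_a$. On $\partial\Omega_j$ we have $d=\varepsilon$, so $\|R\|\le C$ there by (2.2).

Let $P_j$ be the Riesz projection for $\Omega_j$, and let $z_j\in\Omega_j\cap\sigma(\mathcal A)$. Integration over $\partial\Omega_j$ gives
$$\|(\mathcal A-z_j)^lP_j\|\le C,\qquad l=0,1,2.\tag{2.3}$$
Since $\operatorname{Re}z_j$ is bounded, $\operatorname{rank}P_j\le N(\operatorname{Im}z_j,C')$. This is bounded by (2.1), once $\lambda_a$ is large enough.

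For $w=\omega+1+is$ with $|s-\operatorname{Im}z_j|\le1$, write $P_j=R(w)(w-\mathcal A)^2P_jR(w)$. By (2.3),
$$|\langle P_jf,g\rangle|\le C\|R(w)f\|\,\|R(w)^*g\|.$$
The intervals $|s-\operatorname{Im}z_j|\le1$ have bounded overlap. We integrate in $s$, sum in $j$, and apply Plancherel's theorem to the semigroup and its adjoint. This gives
$$\sum_j|\langle P_jf,g\rangle|\le C\|f\|\,\|g\|.$$
Thus all finite sums $\sum\pm P_j$ are uniformly bounded. Averaging over the signs shows that $\|\sum_{j\in F}P_jf\|^2\asymp\sum_{j\in F}\|P_jf\|^2$, uniformly in finite sets $F$. Hence $P_0=1-\sum_{j\ge1}P_j$ exists as a strong limit, and
$$\|f\|^2\asymp\sum_{j\ge0}\|P_jf\|^2.$$

Let $\mathcal A_j$ be the part of $\mathcal A$ in $P_j\mathcal H$. The resolvent of $\mathcal A_0$ is bounded on $\Sigma_a\setminus\bigcup\Omega_j$, by (2.2) and the trivial bound for $\operatorname{Re}z\ge\omega+1$. It is holomorphic in each $\Omega_j$, so the maximum principle bounds it there as well.

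(ii) One inclusion follows from Lemma 2.1(i). Conversely, if $e^{tz}\notin\overline{e^{t\sigma(\mathcal A)}}$, then $\inf_jd(z+2\pi ij/t)>0$. Estimates (2.1) and (2.2), with a fixed large $\rho$, bound the resolvents at these points. Now apply Lemma 2.1(i).

(iii) The lower bound always holds. For the upper bound take $\omega=0$ and
$$\rho=\min\{d(i\lambda),\,c_0|\lambda|^\nu/9\}.$$
Then $N(\lambda,9\rho)\le C$, and (2.2) gives $\|R(i\lambda)\|\le C/\rho$.

(iv) The lower bound is Lemma 2.1(iii). Put $s=\sup\operatorname{Re}\sigma(\mathcal A)$. If $s<0$, choose $z\in\sigma(\mathcal A)$ with $\theta\operatorname{Re}z>s$. By (ii), $\|e^{\mathcal At}\|\le Ce^{\theta t\operatorname{Re}z}\le C'\Phi(\theta t)$.

If $s=0$, use (i) with $a=-1$. The semigroup of $\mathcal A_0$ is exponentially stable by Lemma 2.1(i), so its norm is $O(\Phi(\theta t))$. For $j\ge1$, let $z_j$ be a rightmost eigenvalue of $\mathcal A_j$, and put $T_j=\exp(\mathcal A_j/|\operatorname{Re}z_j|)$. These matrices have bounded size, bounded norm, and spectral radius $e^{-1}$. Schur triangularization gives $\|T_j^l\|\le C(1+l)^Ce^{-l}$, uniformly in $j$. Since the semigroup is bounded, it follows that
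$$\|e^{\mathcal A_jt}\|\le C_\theta e^{\theta t\operatorname{Re}z_j}.$$
Also $\|\mathcal A_j^{-1}\|\le C/|z_j|$, because $\mathcal A_j-z_j$ and $\mathcal A_j^{-1}$ are uniformly bounded. Taking the supremum over $j$ proves (1.5). ∎

*Proof of Theorem 1.4.* Necessity follows from Lemma 2.1(iv) and Theorem 2.4.

If $m=\infty$ and $\kappa(\lambda)>0$, then $d(\omega+i\lambda)\ge c|\lambda|$ for large $|\lambda|$. Applying (1.4) and Lemma 2.1(ii) to $\mathcal A-\omega$ proves (iv).

Now let $\phi(\lambda)=\log\lambda$ or $\lambda^{1/\delta}$, and let $0<b<\kappa(\phi)/3$. Since $\phi(\lambda)=o(\lambda)$, we have $d(i\lambda)\ge2b\phi(|\lambda|)$ for $|\lambda|\ge\lambda_b$, with $\lambda_b$ large. Use (2.1) and (2.2) with $\rho=\max\{|s|,2\omega+1\}$. We obtain
$$\|R(s+i\lambda)\|\le C\exp(C_1|s|\,|\lambda|^{-\nu}),\qquad -b\phi(|\lambda|)\le s\le\omega+1,\quad|\lambda|\ge\lambda_b.\tag{2.4}$$
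If $m=1$, put $\tau=C_1$. If $m\ge2$, let $\tau>0$ be arbitrary. After increasing $\lambda_b$, the right side of (2.4) is at most $Ce^{\tau|s|}$.

Let $\Gamma$ consist of the curves $-b\phi(|\lambda|)+i\lambda$, $|\lambda|\ge\lambda_b$, joined by horizontal segments to the segment $\omega+1+i[-\lambda_b,\lambda_b]$. For $f\in\mathcal D(\mathcal A)$ and $t\ge2\tau$, the Laplace inversion integral can be moved to $\Gamma$:
$$e^{\mathcal At}f=\frac1{2\pi i}\int_\Gamma e^{tz}R(z)f\,dz.$$
Indeed, $R(z)f=(f+R(z)\mathcal Af)/z$ and (2.4) show that the horizontal integrals at height $\pm\lambda$ are $O(1/\lambda)$. Using $\mathcal AR(z)=zR(z)-1$ and Cauchy's theorem, we get
$$\|\mathcal A^le^{\mathcal At}\|\le C_{b,\tau}^{\,l+1}e^{(\omega+1)t}+C\int_{\lambda_b}^\infty(2\lambda)^le^{-(t-\tau)b\phi(\lambda)}\,d\lambda,\tag{2.5}$$
whenever the integral converges.

For $\phi=\log$ and $l=1$, it converges if $(t-\tau)b>2$. This proves (i) and (ii). For $\phi=\lambda^{1/\delta}$, the integral is at most
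$$2^l\delta(\tau b)^{-\delta(l+1)}\int_0^\infty s^{\delta(l+1)-1}e^{-s}ds\le C_{b,\tau}\big(C_\delta(\tau b)^{-\delta}\big)^l(l!)^\delta.$$
Since $\tau$ and $b$ are arbitrary, (iii) follows. ∎

**Remark 2.5.** As an illustration, join $p\ge2$ unit-speed strings of lengths $\ell_j$ and a heat conductor of length $1$ at one vertex. Impose Dirichlet conditions at the outer ends. At the vertex, the displacements agree, the velocity equals the temperature, and the forces and heat flux balance. Suppose that all ratios $\ell_i/\ell_j$, $i\ne j$, are badly approximable.

The semigroup is contractive and the resolvent is compact. There are no imaginary eigenvalues, and the nonreal ones satisfy
$$\sum_j\coth(z\ell_j)+\sqrt z\coth\sqrt z=0.$$
Let $z=-\varepsilon+i\lambda$ be a root with $\varepsilon\le1$ and $\lambda$ large. By the Diophantine condition, $|\sinh z\ell_j|^{-1}=O(\lambda)$ for all but at most one $j$. The equation then gives this for all $j$. Its real part gives $\varepsilon\sum_j|\sinh z\ell_j|^{-2}\asymp\lambda^{1/2}$. Hence $\varepsilon\ge c\lambda^{-3/2}$, and (1.5) yields polynomial stability of order $2/3$.

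## 3 Analysis on the Resolvent

The proof of Theorem 2.2 uses a positive commutator. This is Mourre's method; see [1] for a version for contractions. We apply it to the Cayley transform of the symbol, which allows all orders to be treated at once.

Let $\Lambda$ be an $n\times n$ matrix polynomial with $\Lambda(\xi)+\Lambda(\xi)^*\ge0$ on $\mathbb R$. For $\lambda>0$ put
$$U_\lambda(\xi)=(\lambda-\Lambda(\xi))(\lambda+\Lambda(\xi))^{-1}.$$
This is a contraction for real $\xi$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

**Lemma 3.1.** (i) *Each eigenvalue branch of $\Lambda$ at infinity is bounded or asymptotic to $c\xi^q$, with $c\ne0$ and $q$ a positive integer.*

(ii) *For large $\lambda$, $|\xi U_\lambda'(\xi)|\le C$ on $\mathbb R$.*

(iii) *Let $1\le m\le\infty$, and suppose that $q\ge m$ for every branch with $c\in i\mathbb R$. There are $b,C>0$ such that, with $\Xi=b\lambda^{1/m}$ and $\psi(\xi)=\xi\chi(\xi/\Xi)$,*
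$$-\operatorname{Re}\langle\psi(\xi)U_\lambda'(\xi)v,v\rangle\ge\tfrac12|v|^2-C|(U_\lambda(\xi)-i)v|^2\tag{3.1}$$
*for all large $\lambda$, all $\xi\in\mathbb R$ and all $v\in\mathbb C^n$.*

*Proof.* (i) By Puiseux's theorem, an unbounded branch is asymptotic to $c\xi^q$ with $q>0$ rational. Continue it along large circles. At each return to the real axis it is an eigenvalue of an accretive matrix. Hence $\operatorname{Re}(ce^{\pi ijq})\ge0$ for all $j\in\mathbb Z$. If $q$ were not an integer, these points would form a regular polygon centered at $0$ with at least three vertices. Such a polygon does not lie in the closed right half-plane.

(ii) By (i), there is a double sector $|\operatorname{Im}\xi|\le2\vartheta|\operatorname{Re}\xi|$ in which all sufficiently large eigenvalues of $\Lambda(\xi)$ have argument in $[-3\pi/4,3\pi/4]$. For large $\lambda$, the zeros $p$ of $\det(\lambda+\Lambda(\xi))$ therefore lie outside this sector. There are at most $n\deg\Lambda$ of them.

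Multiply $U_\lambda$ by $\prod_{\operatorname{Im}p>0}(\xi-p)/(\xi-\bar p)$. The product is rational, has no poles in the closed upper half-plane, and has norm at most $1$ on $\mathbb R$. Hence its norm is at most $1$ in that half-plane. The lower half-plane is treated in the same way. If $|\operatorname{Im}\xi|\le\vartheta|\operatorname{Re}\xi|$, then $|\xi-p|\ge c(|\xi|+|p|)\ge c|\xi-\bar p|$. Consequently,
$$|U_\lambda(\xi)|\le C\qquad\text{for }|\operatorname{Im}\xi|\le\vartheta|\operatorname{Re}\xi|.\tag{3.2}$$
Cauchy's estimate gives (ii).

(iii) Suppose that $\lambda_j\to\infty$, $\xi_j\in\mathbb R$, $|v_j|=1$, and $(U_{\lambda_j}(\xi_j)-i)v_j\to0$. We claim that, along a subsequence and for some finite $q\ge m$,
$$|\xi_j|^q\asymp\lambda_j,\qquad\langle\xi_jU_{\lambda_j}'(\xi_j)v_j,v_j\rangle\to-q.\tag{3.3}$$
For $m=\infty$, this means that no such sequence exists.

First, $|\xi_j|\to\infty$, since $U_\lambda\to1$ on bounded sets. By (3.2) we may assume that $U_{\lambda_j}(\xi_j\zeta)\to F(\zeta)$ uniformly on a complex disc around $\zeta=1$, and that $v_j\to v$. Then $F(1)v=iv$.

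For each unbounded branch $c_l\xi^{q_l}(1+o(1))$, we may assume that
$$c_l\xi_j^{q_l}/\lambda_j\to a_l\in\mathbb C\cup\{\infty\}.$$
For bounded branches put $a_l=q_l=0$. The eigenvalues of $F(\zeta)$ are then
$$\frac{1-a_l\zeta^{q_l}}{1+a_l\zeta^{q_l}},$$
read as $-1$ if $a_l=\infty$. Such an eigenvalue equals $i$ at $\zeta=1$ exactly when $a_l=-i$. In that case $c_l\in i\mathbb R$ and $|\xi_j|^{q_l}\asymp\lambda_j$. Thus all these indices have the same order $q\ge m$. It follows that, for $\zeta$ near $1$, every eigenvalue of $F(\zeta)$ near $i$ equals $(1+i\zeta^q)/(1-i\zeta^q)$. The derivative of this function at $1$ is $-q$.

Since $F(1)$ is a contraction, its eigenvalue $i$ is semisimple and the eigenprojection $\Pi$ is orthogonal. The derivatives of the eigenvalues issuing from a semisimple eigenvalue are the eigenvalues of $\Pi F'(1)\Pi$ on $\operatorname{ran}\Pi$ [11, Theorem II.5.4]. So this matrix has only the eigenvalue $-q$.

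This matrix is also Hermitian. Indeed, for $u\in\operatorname{ran}\Pi$ and real $\zeta$ we have $\operatorname{Im}\langle F(\zeta)u,u\rangle\le|u|^2$, with equality at $\zeta=1$. Thus $\operatorname{Im}\langle F'(1)u,u\rangle=0$. Therefore $\Pi F'(1)\Pi=-q\Pi$, which proves (3.3).

By (3.3) and a contradiction argument, there are $\varepsilon,b>0$ with the following property. For large $\lambda$, the conditions $|v|=1$ and $|(U_\lambda(\xi)-i)v|\le\varepsilon$ imply
$$|\xi|\le b\lambda^{1/m},\qquad\operatorname{Re}\langle\xi U_\lambda'(\xi)v,v\rangle\le-\tfrac12.$$
This gives (3.1) for such $v$. For the other unit vectors, (3.1) follows from (ii) by taking $C$ large. ∎

We return to an element (1.1), with $m$ as in Section 1.

**Lemma 3.2.** *There are $\ell_0,\lambda_0,C>0$ with the following property. Let $|\lambda|\ge\lambda_0$, and let $y\in L^2(\mathbb R)$ vanish outside an interval $J\subseteq I$ of length $\ell\le\ell_0$. If $f=(i\lambda M+\Lambda(D))y\in L^2(\mathbb R)$, then*
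$$\|y\|\le C\big(\ell|\lambda|^{-\nu}+|\lambda|^{-1}\big)\|f\|.\tag{3.4}$$

*Proof.* Complex conjugation replaces $M,\Lambda(\xi),\lambda$ by $\overline M,\overline{\Lambda(-\xi)},-\lambda$ and preserves $m$. So we may take $\lambda>0$.

By compactness of $I$, it suffices to treat $J\subseteq(x_0-h,x_0+h)$, where $x_0\in I$ is fixed and $h$ may depend on $x_0$. A constant congruence makes $M(x_0)=1$, so Lemma 3.1(iii) applies. Choose the origin in $J$. The constants below do not depend on $h$, $J$ or $\lambda$.

*Step 1: Reduction to a contraction.* Put
$$U=U_\lambda(D),\qquad V=(1+iM)(1-iM)^{-1},\qquad T=1-V^*U.$$
The matrix $V(x)$ is unitary and Lipschitz, and $|V-i|\le Ch$ on $J$. The operator $T$ is accretive. For $g=y+\lambda^{-1}\Lambda(D)y$ we have
$$g=(1-iM)y+\frac f\lambda,\qquad Ug=(1+iM)y-\frac f\lambda,\qquad Tg=(1+V^*)\frac f\lambda.$$
In particular, $g$, $Ug$ and $Tg$ all vanish outside $J$. Also $\|y\|\le\|g\|$, by accretivity of $\Lambda(D)$. Normalize $\|g\|=1$ and put $\varepsilon=\|Tg\|\le2\|f\|/\lambda$. It suffices to prove that
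$$(1+\ell\,\Xi)\varepsilon\ge c>0.\tag{3.5}$$

*Step 2: A lower bound for a commutator.* Let $X=\psi(D)x$, and $w=TXg-XTg$. Since $[x,U]=iU_\lambda'(D)$,
$$w=[\psi(D),V^*]\,xUg+iV^*\psi(D)U_\lambda'(D)g.$$
The convolution kernel of $\psi(D)$ is $\Xi^2\beta(\Xi x)$ for a fixed Schwartz function $\beta$. Young's inequality therefore gives
$$\|[\psi(D),V^*]\|\le\operatorname{Lip}(V)\int|x\beta(x)|\,dx\le C.$$
Since $\|xUg\|\le\ell\le2h$, the first term of $w$ is $O(h)$. By Lemma 3.1(ii) and $Vg=ig+O(h)$,
$$\|w\|\le C,\qquad\langle w,g\rangle=\langle\psi(D)U_\lambda'(D)g,g\rangle+O(h).$$
Moreover, $\|(U-i)g\|\le\varepsilon+Ch$. Plancherel's theorem and (3.1) now give
$$|\langle w,g\rangle|\ge\tfrac12-C\varepsilon^2-Ch.\tag{3.6}$$

*Step 3: An upper bound.* Put $\eta=2\ell\,\Xi\,\varepsilon$. As $g$ and $Tg$ vanish outside $J$,
$$\varepsilon\|Xg\|\le\eta,\qquad\|XTg\|\le\eta,\qquad\|TXg\|\le C+\eta.$$
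Write
$$\langle w,g\rangle=\langle(T+T^*)Xg,g\rangle-\langle Xg,Tg\rangle-\langle XTg,g\rangle.$$
The Cauchy–Schwarz inequality for the nonnegative operator $T+T^*$ bounds the first term by $2(\|TXg\|\,\|Xg\|\,\varepsilon)^{1/2}$. Hence
$$|\langle w,g\rangle|\le2\sqrt{\eta(C+\eta)}+2\eta.\tag{3.7}$$
Fix $h$ with $Ch\le1/4$ in (3.6). By (3.6) and (3.7), $\varepsilon$ and $\eta$ cannot both be small. This proves (3.5). ∎

Next we account for the coefficient $k$ and the boundary conditions. For a bounded operator $T$, let $\mathfrak n(T,s)$ be the rank of the spectral projection of $|T|$ for $(s,\infty)$. It equals the least codimension of a closed subspace on which $\|Tf\|\le s\|f\|$. It also equals the least rank of an operator $F$ with $\|T-F\|\le s$, and it is additive under orthogonal sums.

Abbreviate $Q=Q(D)$. Let $S=(1+Q^*Q)^{1/2}$ on $L^2(\mathbb R)$, and let $\mathcal V=\mathcal D(S)$. For $\operatorname{Re}z>0$, the operator
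$$S^{-1}L(D)S^{-1}+S^{-1}(zM+Q^*kQ)S^{-1}$$
is the sum of a maximal accretive Fourier multiplier and a bounded coercive operator. It is therefore invertible. Thus, for $f\in\mathcal V'$, the equation $(zM+\mathcal L)y=f$ has a unique solution $y=\mathcal G_k(z)f\in\mathcal V$, and
$$\operatorname{Re}z\,\|y\|^2+\|Qy\|^2\le C\operatorname{Re}\langle f,y\rangle.\tag{3.8}$$
The same inequality holds for $y=\mathcal G_k(z)^*f$. We write $\mathcal G_1$ when $k$ is replaced by $1$. On $\mathcal X$, put
$$G_k(z)=\bigoplus_e\mathbf 1_{I_e}\mathcal G_{k_e}(z)\mathbf 1_{I_e}\oplus(z-\mathcal B)^{-1},$$
and define $G_1(z)$ likewise.

The dimension enters the counting through the next lemma.

**Lemma 3.3.** *There is $r_0$ such that, for every interval $J\subseteq I$ and $\operatorname{Re}z>0$, the function $\mathcal G_k(z)f$ vanishes outside $J$ for all $f$ in a subspace of $L^2(J)$ of codimension at most $r_0$.*

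*Proof.* First modify the coefficients outside $J$, making $M$ constant on each side and $k=1$. On each of the two half-lines, the solution satisfies $(zM_\pm+\Lambda(D))y=0$. Each component then solves the scalar equation $\det(zM_\pm+\Lambda(D))u=0$. This equation is nontrivial and has order at most $n\deg\Lambda$.

Hence at most $r_0=2n^2\deg\Lambda$ linear conditions on $f$ make $y$ vanish outside $J$. Such a $y$ also solves the original equation, so it equals $\mathcal G_k(z)f$. ∎

**Lemma 3.4.** *There are $\rho_0,r,C$ such that, for $\operatorname{Re}z\ge\rho_0$ and $s>0$,*
$$\mathfrak n(R(z),Cs)\le2\mathfrak n(G_1(z),s)+r,\qquad\mathfrak n(G_1(z),Cs)\le2\mathfrak n(R(z),s)+r.\tag{3.9}$$

*Proof.* On each element, (3.8) gives $\|Q\mathcal G_kQ^*\|\le C$. Two applications of the resolvent identity give
$$\mathcal G_k-\mathcal G_1=\mathcal G_1Q^*\big[(1-k)+(1-k)Q\mathcal G_kQ^*(1-k)\big]Q\mathcal G_1.$$
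By (3.8) and its adjoint version,
$$|\langle(\mathcal G_k-\mathcal G_1)f,g\rangle|\le C|\langle\mathcal G_1f,f\rangle|^{1/2}|\langle\mathcal G_1g,g\rangle|^{1/2}.$$
Let $\Pi$ be the orthogonal projection onto a closed subspace of $L^2(I)$ on which $\|\mathbf 1_I\mathcal G_1f\|\le s\|f\|$. Then $\|\Pi\mathcal G_k\Pi\|\le Cs$. The rank of $\mathbf 1_I\mathcal G_k\mathbf 1_I-\Pi\mathcal G_k\Pi$ is at most twice the codimension of this subspace. The roles of $k$ and $1$ can be exchanged, so
$$\mathfrak n(G_k,Cs)\le2\mathfrak n(G_1,s),\qquad\mathfrak n(G_1,Cs)\le2\mathfrak n(G_k,s).\tag{3.10}$$

Now put $G=G_k(z)(\bigoplus_eM_e\oplus1)$. For large $\rho_0$ we have $\|\mathcal KG\|\le1/2$. By Lemma 3.3 and (1.2), for all $f$ in a subspace of $\mathcal X$ of bounded codimension,
$$Gf\in\mathcal D_0,\qquad(z-\mathcal A)Gf=(1-\mathcal KG)f.$$
On the closure of this subspace, $(1-\mathcal KG)f\in\mathcal H$ and $R(z)(1-\mathcal KG)f=Gf$. Since $1-\mathcal KG$ and its inverse have norm at most $2$, we obtain
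$$\mathfrak n(R(z),2s)\le\mathfrak n(G,s)+C,\qquad\mathfrak n(G,2s)\le\mathfrak n(R(z),s)+C.$$
Together with (3.10), this proves (3.9). ∎

*Proof of Theorem 2.2.* Let $z=\rho_0+i\lambda$. Divide each $I_e$ into $j\ge j_0$ equal intervals, with $j_0$ large. On each of them apply Lemma 3.3 with $k=1$, and then Lemma 3.2 with right side $f-\rho_0My$. For large $j_0$ and $|\lambda|$, the term $\rho_0My$ can be absorbed. The resulting solutions have disjoint supports, and $\|(z-\mathcal B)^{-1}\|\le C/|\lambda|$. Therefore
$$\|G_1(z)f\|\le C\big(j^{-1}|\lambda|^{-\nu}+|\lambda|^{-1}\big)\|f\|$$
on a subspace of codimension at most $Cj$. By (3.9),
$$\mathfrak n\Big(R(z),\,C_2\big(j^{-1}|\lambda|^{-\nu}+|\lambda|^{-1}\big)\Big)\le Cj.\tag{3.11}$$

If $\|(i\lambda-\mathcal A)y\|\le\rho\|y\|$ on a subspace $Y$, then $\|R(z)f\|\ge\|f\|/(\rho+\rho_0)$ on $(z-\mathcal A)Y$. Thus $N(\lambda,\rho)\le\mathfrak n(R(z),s)$ whenever $s<1/(\rho+\rho_0)$. Take
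$$j=j_0+\big\lceil4C_2(\rho+\rho_0)|\lambda|^{-\nu}\big\rceil.$$
If $\rho\le|\lambda|/(4C_2)$ and $|\lambda|$ is large, the threshold in (3.11) is less than $1/(\rho+\rho_0)$. This gives (2.1). ∎

The next proof is a determinant argument of a classical kind; compare [6] and the work of Tang and Zworski [20].

*Proof of Theorem 2.3.* Put $z_0=\rho+i\lambda$ and $T=\rho R(z_0)$, so that $\|T\|\le2K$. If $\|Tf\|\ge\|f\|/8$, then $y=R(z_0)f$ satisfies $\|(i\lambda-\mathcal A)y\|\le9\rho\|y\|$. The spectral theorem for $|T|$ therefore gives
$$T=E+F,\qquad\|E\|\le\tfrac18,\quad\|F\|\le2K,\quad\operatorname{rank}F\le N.$$
For $z=z_0+\rho w$ with $|w|\le4$, we have
$$z-\mathcal A=(1+wE)(1+B(w))(z_0-\mathcal A),\qquad B(w)=w(1+wE)^{-1}F.$$
Here $\|B(w)\|\le16K$. The holomorphic function $\Delta(w)=\det(1+B(w))$ satisfies $\Delta(0)=1$ and $|\Delta|\le e^{CN}$. It vanishes exactly when $z\in\sigma(\mathcal A)$. The inequality $\|(1+B)^{-1}\|\le\det(1+|B|)/|\det(1+B)|$ [6, Theorem V.5.1] gives
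$$\rho\|R(z)\|\le Ce^{CN}/|\Delta(w)|.\tag{3.12}$$

By Jensen's formula, $\Delta$ has at most $CN$ zeros $w_l$ in $|w|\le3$. Write $\Delta(w)=H(w)\prod_l(w-w_l)$. The maximum principle gives $|H|\le e^{CN}$ on $|w|\le4$, while $|H(0)|\ge3^{-CN}$. Harnack's inequality for $CN-\log|H|$ on $|w|<3$ then gives $|H|\ge e^{-C'N}$ on $|w|\le2$.

If $|z-i\lambda|\le\rho$, then $|w|\le2$ and $|w-w_l|\ge d(z)/\rho$. So (2.2) follows from (3.12). ∎

## 4 Asymptotic Behavior of Approximate Eigenfunctions

We now construct approximate eigenfunctions. They prove Theorem 2.4 and the last assertion of Theorem 1.3. Let $r\in\mathbb N$ and $\rho_0$ be as in Lemma 3.4.

**Lemma 4.1.** *There are $\varepsilon_1,c_1>0$ with the following property. Let $\rho\ge\rho_0$. Suppose that, for some element, there is a subspace $Y\subseteq L^2(\mathbb R)$ of dimension $r+1$ on which*
$$\|(i\lambda M+\Lambda(D))y\|\le\varepsilon_1\rho\|y\|,\qquad\|y\|_{L^2(\mathbb R\setminus I)}\le\varepsilon_1\|y\|.$$
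*Then $\|R(\rho+i\lambda)\|\ge c_1/\rho$.*

*Proof.* Put $z=\rho+i\lambda$. Since $\|\mathcal G_1(z)\|\le C/\rho$ on $L^2$,
$$\|\mathbf 1_Iy-\rho\mathbf 1_I\mathcal G_1(z)M\mathbf 1_Iy\|\le C\varepsilon_1\|y\|,\qquad y\in Y.$$
For small $\varepsilon_1$, this gives $\mathfrak n(G_1(z),c/\rho)\ge r+1$. Now apply the second inequality in (3.9). ∎

*Proof of Theorem 2.4.* Choose $x_0$ and a branch $\mu(\xi)\sim c\xi^m$ at $x_0$ with $c\in i\mathbb R$. As before, normalize $M(x_0)=1$.

*Case 1: $m<\infty$.* For $\xi\to+\infty$, put $\lambda=ic\xi^m\in\mathbb R$, and let $v_\xi$ be a unit eigenvector for $\mu(\xi)$. Define
$$g=\xi^{1/4}\phi\big(\xi^{1/2}(x-x_0)\big)e^{i\xi x}v_\xi,\qquad y=(1+\Lambda(D)/|\lambda|)^{-1}g.$$
Here $\phi$ ranges over an $(r+1)$-dimensional subspace of $C_c^\infty(\mathbb R)$. We take it supported on one side of $0$, so that $g$ is supported in $I$.

The multiplier defining $y$ is $(1+U_{|\lambda|})/2$. By Lemma 3.1(ii) and dominated convergence,
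$$y=(1+\mu(\xi)/|\lambda|)^{-1}g+o(1)\quad\text{in }L^2.$$
Hence $My=y+o(1)$ and $\Lambda(D)y=|\lambda|(g-y)=-i\lambda y+o(|\lambda|)$. For every $\theta>0$, Lemma 4.1 gives
$$\|R(\theta|\lambda|+i\lambda)\|\ge\frac{c_1}{\theta|\lambda|}$$
when $\xi$ is large. By Lemma 2.1(ii), the semigroup is not analytic.

*Case 2: $m=1$.* The rational function $W(\xi)=(1+\Lambda(\xi)/\xi)^{-1}$ is bounded for $\xi>0$. Thus $W(\xi)=W_0+O(1/\xi)$ for $|\xi|\ge\xi_0$. Since $\Lambda W=\xi(1-W)$,
$$\xi\operatorname{Re}\langle(1-W(\xi))v,W(\xi)v\rangle\ge0.$$
Letting $\xi\to\pm\infty$ shows that $2W_0-1$ is unitary. So $W_0$ is normal, and on $E=\operatorname{ran}W_0$ it equals $(1+iS_0)^{-1}$ with $S_0$ Hermitian. The branch $\mu$ gives $W_0$ the eigenvalue $(1+c)^{-1}$, so $S_0\ne0$.

Let $M_E(x)$ be the compression of $M(x)$ to $E$. The matrix $M_E(x)^{-1}S_0$ is nonzero and diagonalizable, with real eigenvalues. Near a point where the number of distinct eigenvalues is maximal, its eigenvalues and eigenprojections are Lipschitz. Thus on some interval $J\subseteq I$ there are nowhere vanishing Lipschitz functions $s(x)\in\mathbb R$ and $v(x)\in E$ with $S_0v=sM_Ev$.

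Take $\varphi'=-1/s$ and $\phi\in C_c^\infty(J)$, and put
$$g=\phi\,e^{i\lambda\varphi}(v+isMv),\qquad y=W(D)\mathbf 1_{\{|D|\ge\xi_0\}}g.$$
Then
$$W_0g=\phi\,e^{i\lambda\varphi}v,\qquad(1-W_0)g=isMW_0g,\qquad Dg=-\lambda g/s+O(1).$$
Integration by parts gives $\|g\|_{H^{-1}}=O(1/\lambda)$. Consequently, in $L^2$,
$$y=W_0g+O(1/\lambda),\qquad\Lambda(D)y=(1-W_0)Dg+O(1)=-i\lambda My+O(1).$$
Let $\phi$ range over an $(r+1)$-dimensional space. For a fixed large $\rho$, Lemma 4.1 gives $\|R(\rho+i\lambda)\|\ge c_1/\rho$ for all large $\lambda$. For a norm continuous semigroup, this norm would tend to $0$ by the Riemann–Lebesgue lemma. ∎

The final construction combines the resonant coefficients of Colombini, De Giorgi and Spagnolo [4], used for strings by Castro and Zuazua [3], with Zabczyk's Jordan blocks [22].

*Proof of the sharpness assertion in Theorem 1.3.* Consider $\varrho u_{tt}=u_{xx}$ on $(0,1)$, with $u(0)=u_x(1)=0$. This is (1.1) with $y=(u_x,u_t)^T$ and $M=\operatorname{diag}(1,\varrho)$. Its generator $\mathcal S$ is skew-adjoint in the energy norm and has compact resolvent.

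For real $h\in C_c^\infty(0,1)$, direct differentiation shows that
$$u=\cos(\lambda x)\exp\Big(\int_0^x2h'(s)\cos^2(\lambda s)\,ds\Big)$$
solves $u''+\lambda^2(1+b_\lambda)u=0$, where
$$b_\lambda=4\lambda^{-1}h'\sin2\lambda x-\lambda^{-2}\big(2h''\cos^2\lambda x+4(h')^2\cos^4\lambda x\big).$$
As $\lambda\to\infty$, the exponential factor in $u$ tends uniformly to $e^h$. Also
$$|b_\lambda|\le C_h/\lambda,\qquad|b_\lambda(x)-b_\lambda(x')|\le C_h\min\{|x-x'|,1/\lambda\}.\tag{4.1}$$

Let $\phi\in C_c^\infty(0,1)$ equal $1$ near $\operatorname{supp}h$, and put $y=((\phi u)',i\lambda\phi u)^T$. Suppose that $1/2\le\varrho\le3/2$, and that $\varrho=1+b_\lambda$ on $\operatorname{supp}\phi$. Then
$$(i\lambda-\mathcal S)y=\big(0,-(2\phi'u'+\phi''u)/\varrho\big)^T,$$
and hence
$$\limsup_{\lambda\to\infty}\frac{\|(i\lambda-\mathcal S)y\|}{\|y\|}\le\frac{C\|\phi'\|}{\|\phi e^h\|}.\tag{4.2}$$
For fixed $\phi$, a sufficiently high bump $h$ makes the right side less than $1/2$.

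Choose such pairs $(\phi_{jl},h_{jl})$, $1\le l\le j<\infty$, with pairwise disjoint supports. Then choose $\lambda_j>\lambda_{j-1}+2$ so large that the following hold for the $j$ pairs $(\phi_{jl},h_{jl})$ at frequency $\lambda_j$. Each quotient in (4.2) is less than $1$, and the sum $B_j$ of the corresponding functions $b_{\lambda_j}$ satisfies
$$|B_j|\le2^{-j-1},\qquad|B_j(x)-B_j(x')|\le2^{-j}\varpi(|x-x'|).$$
This is possible by (4.1) and the assumption on $\varpi$. The density $\varrho=1+\sum_jB_j$ has modulus $\varpi$.

Since the supports are disjoint, $\|(i\lambda_j-\mathcal S)y\|<\|y\|$ for all nonzero $y$ in a $j$-dimensional space. Hence $\mathcal S$ has $j$ orthonormal eigenvectors with eigenvalues within distance $1$ of $i\lambda_j$. Let $E_j$ be their span, and let $J_j$ be the nilpotent shift in this basis. The spaces $E_j$ are mutually orthogonal. Define
$$\mathcal A=i\lambda_j-1+J_j\ \text{ on }E_j,\qquad\mathcal A=\mathcal S-1\ \text{ on }\Big(\bigoplus_jE_j\Big)^\perp.$$
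Then $\mathcal K=\mathcal A-\mathcal S$ is bounded, and $\mathcal A$ is dissipative with compact resolvent. All its eigenvalues lie on $-1+i\mathbb R$.

On the other hand, the normalized sum $v_j$ of the basis vectors of $E_j$ satisfies $\|(\mathcal A-i\lambda_j)v_j\|=j^{-1/2}$. Thus $\|(e^{\mathcal At}-e^{i\lambda_jt})v_j\|\to0$ for each $t$, and $\|e^{\mathcal At}\|\ge1$. ∎

The perturbation $\mathcal K$ in this example is nonlocal. Our hypotheses do not cover a coefficient $k$ that tends continuously to zero, distributed infinite memory, or a general $M$ of bounded variation. The proof of Theorem 1.3(i)–(iv) uses the differential equation only through (2.1), so that estimate is all that would be needed in those cases.
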